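\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\kq}{\mathfrak{q}}
\newcommand{\kr}{\mathfrak{r}}
\newcommand{\ks}{\mathfrak{s}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\ku}{\mathfrak{u}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
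\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\PSL}{\mathrm{PSL}(2,\R)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Geometric quantization of proper actions\\ and small powers of the line bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a unimodular Lie group $G$ act properly on a symplectic manifold with a prequantum line bundle $L$. Hochs and Mathai proved that invariant quantization commutes with reduction for $L^p$ if $p$ is large, and conjectured that $p=1$ suffices. We determine the exact range of $p$. The principle holds for all actions of $G$ in their setting if and only if $p>\nu(G)$, where $\nu(G)$ is computed from the adjoint action of the circle subgroups of $G$. Hence their conjecture is true precisely for the groups with $\nu(G)=0$. For an individual action, we give an explicit and sharp bound on $p$. We also settle Landsman's conjecture on cocompact actions. It is true for every unimodular group if the reduced space is nonempty, and it can fail otherwise.
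\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let a compact Lie group $G$ act on a compact symplectic manifold $(M,\omega)$, with an equivariant prequantum line bundle $L$ and momentum map $\mu$. The quantization of this action is the equivariant index of the $\mathrm{Spin}^c$-Dirac operator coupled to $L$. Guillemin and Sternberg's principle that \emph{quantization commutes with reduction} \cite{GS} identifies its invariant part with the index $Q(M_0,\omega_0)$ of the corresponding operator on $M_0=\mu^{-1}(0)/G$. It was proved by Meinrenken \cite{Me}. Tian and Zhang \cite{TZ} found an analytic proof, in which the Dirac operator is deformed by the Hamiltonian vector field of $|\mu|^2$. The main point there is that the critical points outside $\mu^{-1}(0)$ do not contribute. This depends on the norm on $\kg^*$ being $\Ad^*(G)$-invariant.

\subsection{Proper actions}

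For compact groups acting on noncompact manifolds with proper momentum maps, the principle was established by Ma and Zhang \cite{MaZ}, and again by Paradan \cite{Pa}.

For proper, cocompact actions of unimodular groups, it was conjectured by Landsman \cite{La}; see Conjecture 1.1 in \cite{HL}. Hochs and Landsman \cite{HL} treated groups with a cocompact discrete normal subgroup. Mathai and Zhang \cite{MZ} proved the conjecture if $\kg^*$ has an $\Ad^*(G)$-invariant inner product. For other groups they proved it with $L$ replaced by a high power $L^p$.

Hochs and Mathai \cite{HM} allowed both $G$ and $M/G$ to be noncompact. An equivariant family of inner products on $\kg^*$ turns $\mu$ into a map $\beta\colon M\to\kg$, and hence into a vector field $v$. If the zero set $Z$ of $v$ is cocompact, they define an integer $Q(M,p\omega)^G$. Their main theorem is that, if $G$ acts freely on $\mu^{-1}(0)$, then
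\begin{equation}\label{eq QR}
Q(M,p\omega)^G=Q(M_0,p\omega_0)
\end{equation}
for all $p$ beyond an unspecified bound, which depends on the action. Their Conjecture 1.2 is that \eqref{eq QR} holds for $p=1$.

The index involved was studied further by Braverman \cite{Br2} and Wang \cite{Wa}, and there are versions of the principle for $\mathrm{Spin}^c$-manifolds \cite{HM2,HS2,HS3}. As far as we know, neither of the two conjectures has been decided.

\subsection{Results and methods}

Suppose that $b\in\kg$ generates a relatively compact subgroup of $G$ which fixes $\xi\in\kg^*$. Let $\kg^\lambda$ be the kernel of $(\ad b)^2+\lambda^2$, and let $n_\lambda$ be the number of positive squares of the quadratic form $X\mapsto\langle\xi,[X,[X,b]]\rangle$ on $\kg^\lambda$. Put
\[
\nu(\xi,b):=\frac12\sum_{\lambda>0}\lambda\, n_\lambda .
\]
Our first result is an explicit bound on $p$. Here and below, $M_0$ may be an orbifold.

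\begin{theorem}\label{thm intro 1}
The equality \eqref{eq QR} holds if $2\pi p\,\langle\mu,\beta\rangle>\nu(\mu,\beta)$ on $Z\setminus\mu^{-1}(0)$.
\end{theorem}

Let $\nu(G)$ be the supremum of the numbers $\nu(\xi,b)$ for which $b$ generates a circle with period $2\pi$ and $\langle\xi,b\rangle>0$. The second result decides the conjecture of Hochs and Mathai, and its analogue for each $p$, for every unimodular group.

\begin{theorem}\label{thm intro 2}
For given $G$ and $p$, the equality \eqref{eq QR} holds for all actions and families of inner products as above if and only if $p>\nu(G)$.
\end{theorem}

For example, $\nu(G)=0$ for nilpotent groups, for simply connected solvable groups and for the universal cover of $\SL$. The conjecture is true for these groups. On the other hand, $\nu(\PSL)=1$, $\nu(\SL)=2$ and $\nu(\mathrm U(2))=\infty$. In our counterexamples for $p\le\nu(G)$, the space $M/G$ is connected and $M_0$ is a complex projective space.

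Such counterexamples are never cocompact.

\begin{theorem}\label{thm intro 3}
Landsman's conjecture is true if $M_0$ is nonempty. In that case the identity component of $G$ is necessarily compact. If $M_0$ is empty, the conjecture is true whenever $\kg$ modulo its radical is of compact type, and it is false for $\PSL$.
\end{theorem}

The last assertion comes from an elementary example, the hyperbolic plane. We do not treat singular values of $\mu$, or groups that are not unimodular.

Mathai and Zhang identified the obstacle to small $p$ in Section 3 of \cite{MZ}. The deformation vector field is not Hamiltonian, and Tian and Zhang's estimate at its zeroes is not available. Indeed, the linearization of $v$ at a zero $m$ is the infinitesimal action of $\beta(m)$ plus a term coming from $d\beta$, over which one has no control. Our main observation, Proposition \ref{prop pointwise}, is that this term cancels from the relevant lower bound. What remains is a sum of weights $d_p$, which is bounded below in terms of $\nu$. Zeroes with $d_p>0$ do not contribute to the index, while suitable isolated orbits of zeroes with $d_p=0$ contribute $\pm1$.

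For compact groups and invariant inner products, vanishing criteria of this kind are due to Tian and Zhang \cite{TZ}. In the $\mathrm{Spin}^c$ case they are due to Paradan and Vergne \cite{PV}, with an analytic version by Hochs and Song \cite{HS1}. The number $d_p$ is an analogue of the function used in those papers.

\subsection{Outline}

Section \ref{sec weights} introduces $\nu$ and $d_p$, and Section \ref{sec results} contains the precise statements. The analysis is done in Sections \ref{sec index}--\ref{sec loc}. In Section \ref{sec models} we compute the indices of two model operators and prove Theorem \ref{thm intro 1}. Theorems \ref{thm intro 2} and \ref{thm intro 3} are proved in Sections \ref{sec sharp} and \ref{sec cocompact}. Appendix \ref{app} contains two existence lemmas.

\subsection{Notation and conventions}

We write $i=\sqrt{-1}$ and $\N=\{1,2,\dots\}$. The identity component of $G$ is $G^\circ$, and $\kr$ is the radical of $\kg$. The vector field on $M$ induced by $X\in\kg$ is $X^M_m=\frac{d}{d\tau}|_{\tau=0}\exp(\tau X)m$. A \emph{cocompact} set is an invariant set with compact quotient. A \emph{circle generator} is an element $b\in\kg$ such that $\exp(\tau b)=e$ precisely if $\tau\in2\pi\Z$.

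The trace norm of a linear map $E$ between Euclidean spaces is $\|E\|_1=\tr\sqrt{E^*E}$. The numbers of positive and negative squares of a quadratic form $q$ are $n_\pm(q)$. If $\exp(\R b)$ lies in a compact group acting on a real vector space $W$, then $W=\bigoplus_{\lambda\ge0}W^\lambda$, where $b^2$ acts on $W^\lambda$ as $-\lambda^2$. Braces denote anticommutators.

\section{Weights at zeroes of the vector field}\label{sec weights}

\subsection{The vector field}

Let $G$ act properly and symplectically on $(M,\omega)$, with an equivariant momentum map $\mu$ such that $d\mu_X=\omega(X^M,-)$. Let $J$ be an invariant almost complex structure for which $\omega(-,J-)$ is a Riemannian metric.

By a \emph{family of inner products} we mean a $G$-invariant metric on the vector bundle $M\times\kg^*\to M$. Given one, define
\[
\langle\eta,\beta(m)\rangle:=(\eta,\mu(m))_m\quad(\eta\in\kg^*),\qquad
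\HH:=\langle\mu,\beta\rangle,\qquad v_m:=\beta(m)^M_m .
\]
The map $\beta$ is equivariant, and $\HH$ and $v$ are invariant. Put
\[
Z:=\{m\in M;\ \beta(m)\in\kg_m\},\qquad Z_0:=\mu^{-1}(0),\qquad M_s:=\{m\in M;\ \kg_m\neq0\}.
\]
In \cite{HM}, the objects $\beta$, $2v$ and $Z$ are called $\mu^*$, $X_1^{\HH}$ and $\mathrm{Crit}_1(\HH)$. If $0$ is a regular value of $\mu$, then $Z_0$ does not meet the closed set $M_s$. So $Z\setminus Z_0=Z\cap M_s$ is closed.

\subsection{An invariant of the group}

\begin{definition}
Suppose $\exp(\R b)\subset G$ is relatively compact and fixes $\xi\in\kg^*$. Then
\[
q_{\xi,b}(X):=\langle\xi,[X,[X,b]]\rangle,\qquad
\nu(\xi,b):=\frac12\sum_{\lambda>0}\lambda\,n_+(q_{\xi,b}|_{\kg^\lambda}).
\]
The number $\nu(G)$ is the supremum of $\nu(\xi,b)$ over those pairs for which $b$ is a circle generator and $\langle\xi,b\rangle>0$. It is $0$ if $G$ contains no circle.
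\end{definition}

One has $\nu(c'\xi,cb)=c\,\nu(\xi,b)$ for $c,c'>0$. If $b$ is a circle generator, then $\nu(\xi,b)$ is an integer. Indeed, the numbers $\lambda$ that occur are integers. The invariant form $q_{\xi,b}|_{\kg^\lambda}$ has a maximal positive subspace that is invariant under the circle, and for $\lambda>0$ such a subspace has even dimension.

\subsection{A sum of weights}\label{sec dp}

Let $m\in M$ and $b\in\kg_m$. Write $T=T_mM$, let $O\subset T$ be the tangent space to the orbit, and let $N=O^\perp$. Let $B$ be the infinitesimal action of $b$ on $T$. It is skew-symmetric, and $B=B_N\oplus B_O$. Since $B$ commutes with $J$, the space $T$ is an orthogonal sum of complex lines, with $B=\lambda_kJ$ on the $k$'th line. For $p\in\N$, define
\begin{equation}\label{eq dp}
d_p(m,b):=2\pi p\langle\mu(m),b\rangle+\sum_k\max(\lambda_k,0)-\tfrac12\|B_O\|_1 .
\end{equation}
Because $\|B_N\|_1+\|B_O\|_1=2\sum_k|\lambda_k|$, an equivalent expression is
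\begin{equation}\label{eq dp 2}
2d_p(m,b)=4\pi p\langle\mu(m),b\rangle+\sum_k\lambda_k+\tfrac12\bigl(\|B_N\|_1-\|B_O\|_1\bigr).
\end{equation}

\begin{lemma}\label{lem weights}
Let $h(x)=\omega(Bx,x)$ for $x\in T$, and let $q=q_{\mu(m),b}$. Then $h(X^M_m)=q(X)$ for all $X\in\kg$, and
\begin{gather}
2d_p(m,b)=4\pi p\langle\mu(m),b\rangle+\sum_{\lambda>0}\lambda\bigl(n_-(h|_{T^\lambda})-\dim O^\lambda\bigr),\label{eq dp 3}\\
n_-(h|_{T^\lambda})\ge\dim O^\lambda-n_+(q|_{\kg^\lambda})\qquad(\lambda>0).\label{eq inertia}
\end{gather}
In particular, $d_p(m,b)$ does not depend on $J$, and $d_p(m,b)\ge2\pi p\langle\mu(m),b\rangle-\nu(\mu(m),b)$.
\end{lemma}

\begin{proof}
On the $k$'th line, $h(x)=-\lambda_k|x|^2$. This gives \eqref{eq dp 3}, and shows that $h$ is nondegenerate on $T^\lambda$ if $\lambda>0$. Next, $B(X^M_m)=[b,X]^M_m$, and $\omega(X_1^M,X_2^M)=\langle\mu,[X_1,X_2]\rangle$ by equivariance of $\mu$. Hence $h(X^M_m)=q(X)$.

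The map $\kg^\lambda\to O^\lambda$ is onto, so $h\le0$ on a subspace of $O^\lambda$ of codimension $n_+(q|_{\kg^\lambda})$. This subspace meets every positive subspace of $T^\lambda$ trivially, which gives \eqref{eq inertia}.
\end{proof}

\section{Assumptions and results}\label{sec results}

\subsection{Assumptions}

From now on, $G$ is a unimodular Lie group, with any number of components. Let $L\to M$ be an equivariant Hermitian line bundle with an invariant Hermitian connection, such that
\begin{equation}\label{eq Kostant}
\tfrac{i}{2\pi}(\nabla^L)^2=\omega,\qquad \cL_X=\nabla^L_{X^M}-2\pi i\mu_X\quad(X\in\kg).
\end{equation}
Here $\cL_X$ is the Lie derivative. For $p\in\N$, let $D$ be the $\mathrm{Spin}^c$-Dirac operator on $S=\Lambda^{0,*}T^*M\otimes L^p$. With $c$ the Clifford action, put
\[
D_t:=D+it\,c(v).
\]
We call the family of inner products \emph{admissible} if $|v|$ has a positive lower bound outside a cocompact set, and for each $p$ there is a constant $C$ such that, pointwise,
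\begin{equation}\label{eq adm}
\Real\langle\{D,ic(v)\}s,s\rangle\ge-C(1+|v|^2)|s|^2
\end{equation}
for all smooth invariant sections $s$. The families used in \cite{HM} to define quantization are admissible, by Corollary 5.2 and Proposition 6.6 there. Any family for which $Z$ is cocompact becomes admissible after multiplication by a suitable positive invariant function (Lemma \ref{lem rescale}).

\begin{definition}
A \emph{$G$-datum} consists of $(M,\omega,L,J)$ as above and an admissible family of inner products, such that $M$ is complete and $0$ is a regular value of $\mu$.
\end{definition}

For a $G$-datum, $Z$ is cocompact and $M_0=Z_0/G$ is a compact symplectic orbifold. Let $Q(M_0,p\omega_0)$ be the index of its $\mathrm{Spin}^c$-Dirac operator $D_{M_0}$, coupled to the orbifold line bundle induced by $L^p$. This is zero if $M_0$ is empty.

As in Definition 3.5 of \cite{HM}, let $Q(M,p\omega)^G$ be the graded dimension, for large $t$, of the space of smooth invariant solutions of $D_ts=0$ that are square-integrable transversally to orbits (see Subsection \ref{sec inv}). Every formula for this number below is asserted for all sufficiently large $t$. Conjecture 1.2 in \cite{HM} states that \eqref{eq QR} holds with $p=1$ for all $G$-data.

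\subsection{The main results}

\begin{theorem}[The bound for an action]\label{thm action}
Consider a $G$-datum, and let $p\in\N$. If $d_p(m,\beta(m))>0$ for all $m\in Z\setminus Z_0$, then
\[
Q(M,p\omega)^G=Q(M_0,p\omega_0).
\]
This condition holds if $2\pi p\HH>\nu(\mu,\beta)$ on $Z\setminus Z_0$, and in particular if
\[
p>p_*:=\sup_{Z\setminus Z_0}\frac{\nu(\mu,\beta)}{2\pi\HH}.
\]
\end{theorem}

We set $p_*=0$ if $Z=Z_0$. The number $p_*$ is finite, because $\nu(\mu,\beta)$ is at most $\dim G$ times the spectral radius of $\ad\beta$, and $\HH>0$ on the cocompact set $Z\setminus Z_0$. So Theorem \ref{thm action} contains Theorem 1.3 in \cite{HM}. Rescaling the family does not change $p_*$.

\begin{theorem}[The bound for a group]\label{thm group}
Let $p\in\N$.
\begin{enumerate}
\item[(a)] If $p>\nu(G)$, then \eqref{eq QR} holds for every $G$-datum.
\item[(b)] If $p\le\nu(G)$, then there is a $G$-datum such that $M/G$ is connected, $G$ acts freely on $Z_0$, $M_0$ is a complex projective space, and
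\[
Q(M,p\omega)^G=Q(M_0,p\omega_0)\pm1 .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Cocompactness]\label{thm cocompact}
Consider a $G$-datum.
\begin{enumerate}
\item[(a)] If $\kg/\kr$ is of compact type and $M_s$ is cocompact, then \eqref{eq QR} holds for all $p\ge1$.
\item[(b)] If $M/G$ is compact and $Z_0\neq\emptyset$, then $G^\circ$ is compact, and \eqref{eq QR} holds for all $p\ge1$.
\end{enumerate}
\end{theorem}

Suppose $M/G$ is compact. Then $M_s$ is cocompact, all families are admissible, and $Q(M,\omega)^G$ may be computed with $t=0$ (see Subsection \ref{sec inv}). By Theorem 2.7 in \cite{MZ} and Bunke's appendix to that paper, this integer is the image of the assembly class of $D$ under the map $K_0(C^*(G))\to\Z$ defined by the trivial representation. So Landsman's conjecture is \eqref{eq QR} for $p=1$. Theorem \ref{thm intro 3} therefore follows from Theorem \ref{thm cocompact} and Example \ref{ex plane}.

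\subsection{Special cases}

\begin{corollary}
The conjecture of Hochs and Mathai is true for $G$ if and only if $\nu(G)=0$. This is the case if all circles in $G$ are central in $G^\circ$, if $G^\circ$ is a semidirect product $\bT^k\ltimes\R^n$, or if $G^\circ$ is $\mathrm{SU}(2)$ or $\mathrm{SO}(3)$.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{thm group} for $p=1$. Let $\lambda>0$. In the first class of examples $\kg^\lambda=0$. In the second, $\kg^\lambda\subset\R^n$, so $q_{\xi,b}$ vanishes on it. In the third, $\xi$ is dual to $b$ for an invariant inner product, and $q_{\xi,b}(X)=-|[X,b]|^2$.
\end{proof}

The last formula also shows that $p_*=0$ if every inner product in the family is $\Ad^*(G^\circ)$-invariant. So Theorem \ref{thm action} includes the case $p=1$ treated in \cite{TZ,MZ}.

\begin{example}\label{ex SL2}
Let $G=\SL$. Up to conjugation and sign, the only circle generator is $b=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The space $\kg^2$ consists of the symmetric matrices in $\kg$. For nonzero $X\in\kg^2$, the element $[X,[X,b]]$ is a positive multiple of $b$. So $\nu(\SL)=2$. Replacing $b$ by $b/2$ gives $\nu(\PSL)=1$. Thus \eqref{eq QR} always holds for $p\ge3$ and $p\ge2$, respectively, and these bounds are optimal.
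\end{example}

\begin{example}\label{ex U2}
Let $G=\mathrm U(2)$, $b=i\,\mathrm{diag}(n+1,1)$ with $n\in\N$, and $\langle\xi,X\rangle=\mathrm{Im}\,X_{22}$. Then $\langle\xi,b\rangle=1$. On the space $\kg^n$ of off-diagonal matrices, $q_{\xi,b}(X)=2n|X_{12}|^2$. So $\nu(\xi,b)=n$, and $\nu(\mathrm U(2))=\infty$. The resulting counterexamples necessarily use nonconstant families.
\end{example}

\begin{example}\label{ex plane}
Let $G=\PSL$ act on the hyperbolic plane $M$, and let $L$ be the canonical bundle. This is a prequantum line bundle for $1/2\pi$ times the area form. Stabilizers act nontrivially on the fibres of $L$, so $\mu$ has no zeroes by \eqref{eq Kostant}. For $p=1$, even sections of $S$ are $(1,0)$-forms and odd sections are $(1,1)$-forms. There are no nonzero invariant $(1,0)$-forms, and the area form spans the invariant $(1,1)$-forms. Hence $Q(M,\omega)^G=-1$, although $M_0$ is empty.
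\end{example}

\section{The invariant index}\label{sec index}

We will compare $D_t$ with operators on other manifolds, so we work in somewhat greater generality.

\subsection{Invariant sections}\label{sec inv}

Let $G$ act properly and isometrically on a complete Riemannian manifold $Y$. Note that an invariant metric is complete if some invariant Lipschitz function is proper on $Y/G$. Let $S\to Y$ be an equivariant, graded, Hermitian Clifford module, with $c(x)^2=-|x|^2$. Let $\cD$ be the space of smooth invariant sections with cocompact supports.

Fix a smooth function $f$ whose support meets cocompact sets in compact sets, with $\int_Gf(gy)^2\,dg=1$ for all $y$. For invariant sections, put
\[
(s,s'):=\int_Yf^2\langle s,s'\rangle,\qquad\|s\|^2:=(s,s).
\]
An invariant section is transversally square-integrable if $\|s\|<\infty$. By unimodularity, $\int_Y\varphi=\int_Yf(y)^2\int_G\varphi(gy)\,dg\,dy$ for $\varphi\in C_c(Y)$. So the inner product is independent of $f$. Taking $\varphi=w(f^2)$ shows that
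\begin{equation}\label{eq Stokes}
\int_Yf^2\Div w=0
\end{equation}
for every invariant vector field $w$ with cocompact support. Hence one can integrate by parts in $\cD$ as usual.

A \emph{Dirac-type operator} is an odd, equivariant, formally self-adjoint, first order operator $P$ with $[P,u]=c(\grad u)$ for functions $u$. If an operator has these properties, except that it is only symmetric on $\cD$, we tacitly average it with its formal adjoint. This does not change it on invariant sections.

Such an operator is essentially self-adjoint on $\cD$. Indeed, a solution of $P^*s=\pm is$ is smooth by elliptic regularity. By completeness there are invariant, cocompactly supported functions increasing to $1$ whose gradients tend to zero uniformly, and integration by parts against these gives $s=0$. So the kernel of the closure, again denoted by $P$, consists of the smooth invariant solutions with $\|s\|<\infty$.

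We use the following facts from Section 2 of \cite{MZ}, and Lemma 4.5 and Proposition 4.7 of \cite{HM}.
\begin{itemize}
\item G\aa rding's inequality and Rellich's lemma hold for invariant sections supported in a fixed cocompact set. In particular, invariant bundle maps with cocompact supports are compact relative to $P$.
\item If $\|Ps\|\ge\|s\|$ for all $s\in\cD$ supported outside some cocompact set, then $P$ is Fredholm.
\end{itemize}
In the latter case, $\ind P$ is the graded dimension of the kernel of $P$. It is the Fredholm index of the restriction of $P$ to even sections.

\subsection{Deformations}

Let $\beta\colon Y\to\kg$ be smooth and equivariant. Put $v_y=\beta(y)^Y_y$ and $P_t=P+itc(v)$, and let $Z$ be the zero set of $v$. Write $P=\sum_jc(e_j)\nabla_{e_j}+\Phi$, with $\{e_j\}$ a local orthonormal frame, $\nabla$ an invariant Hermitian Clifford connection and $\Phi$ an endomorphism. For an endomorphism $E$ of a tangent space, put
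\[
\gamma(E):=i\sum_jc(e_j)c(Ee_j).
\]
Then $\{P,ic(v)\}=\gamma(\nabla v)-2i\nabla_v+i\{\Phi,c(v)\}$. The operator $(\cL_\beta s)(y)=(\cL_{\beta(y)}s)(y)$ kills invariant sections, and $\nabla_v-\cL_\beta$ has order zero. Let $\Theta$ be the Hermitian part of the endomorphism
\begin{equation}\label{eq Theta}
\gamma(\nabla v)-2i(\nabla_v-\cL_\beta)+i\{\Phi,c(v)\}.
\end{equation}
Then $\Real\langle\{P,ic(v)\}s,s\rangle=\langle\Theta s,s\rangle$ for invariant $s$, and
\begin{equation}\label{eq Bochner}
\|P_ts\|^2=\|Ps\|^2+t(\Theta s,s)+t^2\bigl\||v|s\bigr\|^2\qquad(s\in\cD).
\end{equation}

We call $(Y,P,\beta)$ \emph{admissible} if $|v|$ has a positive lower bound outside a cocompact set and \eqref{eq adm} holds for $P$. Then $P_t$ is Fredholm for large $t$, by \eqref{eq Bochner}.

\section{The square of the deformed operator at a zero}\label{sec square}

Let $m\in Z$ and $b=\beta(m)$. Let $A_m=(\nabla v)_m$ be the linearization of $v$, and let $b_S$ be the infinitesimal action of $b$ on the fibre $S_m$. At $m$ one has $\nabla_v=0$ and $\cL_\beta=-b_S$. So $\Theta_m$ is the Hermitian part of $\gamma(A_m)-2ib_S$, whatever $\nabla$ and $\Phi$ are.

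If $E$ is symmetric, then $\gamma(E)=-i\tr E$. If $E$ is skew-symmetric, there are orthonormal vectors $e_k,e_k'$ spanning its image, with $Ee_k=a_ke_k'$, $Ee_k'=-a_ke_k$ and $a_k>0$. Then
\begin{equation}\label{eq gamma}
\gamma(E)=\sum_k2a_k\,ic(e_k)c(e_k').
\end{equation}
The operators $ic(e_k)c(e'_k)$ are commuting Hermitian involutions, so $\gamma(E)\ge-\|E\|_1$.

\begin{proposition}\label{prop pointwise}
For the operator $D$ of a $G$-datum, and all $m\in Z$,
\[
\Theta_m+\|A_m\|_1\ge2d_p(m,\beta(m)).
\]
\end{proposition}

\begin{proof}
We use the notation of Subsection \ref{sec dp}, and write $A=A_m$. Let $e_k$ be a unit vector in the $k$'th complex line. The space $\Lambda^{0,*}T^*\cong\Lambda T^{1,0}$ has a basis indexed by sets $I$ of indices $k$. On the $I$'th vector, $b$ acts as $i\sum_{k\in I}\lambda_k$, and
\begin{equation}\label{eq sign}
ic(e_k)c(Je_k)=\begin{cases}1&\text{if }k\notin I,\\-1&\text{if }k\in I.\end{cases}
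\end{equation}
So $\gamma(B)=2\sum_k\lambda_k-4\sum_{k\in I}\lambda_k$ on this vector. By \eqref{eq Kostant}, $b$ acts on $L^p_m$ as $2\pi ip\HH(m)$. Therefore
\begin{equation}\label{eq bS}
-2ib_S=4\pi p\HH(m)+\sum_k\lambda_k-\tfrac12\gamma(B).
\end{equation}
It follows that
\begin{equation}\label{eq Theta m}
\Theta_m=\gamma(E)+4\pi p\HH(m)+\sum_k\lambda_k,
\end{equation}
where $E$ is the skew-symmetric part of $A-\frac12B$.

By the Leibniz rule, $Ax=Bx+(d\beta(x))^M_m$, so $A-B$ takes values in $O$. Since $v$ is invariant, $A$ vanishes on $O$ and commutes with $B$. So with respect to $T=N\oplus O$,
\begin{equation}\label{eq blocks}
A=\begin{pmatrix}B_N&0\\C&0\end{pmatrix},\qquad
E=\tfrac12(A-\widehat A),\qquad
\widehat A:=\begin{pmatrix}0&C^*\\0&B_O\end{pmatrix},
\end{equation}
for a map $C\colon N\to O$ with $CB_N=B_OC$. This map restricts to maps $C_\lambda\colon N^\lambda\to O^\lambda$, and
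\[
\|A\|_1=\sum_{\lambda\ge0}\tr_{N^\lambda}\sqrt{\lambda^2+C_\lambda^*C_\lambda},\qquad
\|\widehat A\|_1=\sum_{\lambda\ge0}\tr_{O^\lambda}\sqrt{\lambda^2+C_\lambda C_\lambda^*}.
\]
The operators $C_\lambda^*C_\lambda$ and $C_\lambda C_\lambda^*$ have the same nonzero eigenvalues, with multiplicities. So $C$ cancels from the difference:
\[
\|A\|_1-\|\widehat A\|_1=\sum_\lambda\lambda(\dim N^\lambda-\dim O^\lambda)=\|B_N\|_1-\|B_O\|_1 .
\]
By the triangle inequality for the trace norm,
\[
\gamma(E)+\|A\|_1\ge\|A\|_1-\tfrac12\bigl(\|A\|_1+\|\widehat A\|_1\bigr)=\tfrac12\bigl(\|B_N\|_1-\|B_O\|_1\bigr).
\]
Now combine \eqref{eq Theta m} and \eqref{eq dp 2}.
\end{proof}

\section{Localizing the index}\label{sec loc}

\subsection{A localization estimate}

\begin{definition}
An admissible triple $(Y,P,\beta)$ is \emph{concentrated} on a cocompact set $F\subset Y$ if $Z\setminus F$ is closed, and $\Theta_m+\|A_m\|_1>0$ for all $m\in Z\setminus F$.
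\end{definition}

\begin{proposition}\label{prop gap}
Let $(Y,P,\beta)$ be concentrated on $F$, and let $U$ be an invariant open neighborhood of $F$. There is a $\delta>0$ such that for all large $t$, and all $s\in\cD$ supported outside $U$,
\[
\|P_ts\|^2\ge\delta t\|s\|^2 .
\]
\end{proposition}

\begin{proof}
For $m\in Z\setminus F$, let $R_m$ be the adjoint of the partial isometry in the polar decomposition of $A_m$. It commutes with $G_m$, has norm at most $1$, and satisfies $\tr(R_mA_m)=\|A_m\|_1$. By radial parallel transport in a slice, it extends to an invariant endomorphism $R$ of $TY$ near $G\cdot m$, of norm at most $1$. The inequality
\begin{equation}\label{eq R}
\Theta+\tr(R\,\nabla v)>0
\end{equation}
then holds near $G\cdot m$. This condition is convex in $R$. So an invariant partition of unity gives an invariant, cocompactly supported $R$, of norm at most $1$, which satisfies \eqref{eq R} on the cocompact set $Z\setminus F$. After multiplying $R$ by a constant $\kappa<1$ close to $1$, we may assume that $|R|\le\kappa$.

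Put $w=Rv$. On $Z$ one has $\Div w=\tr(R\,\nabla v)$. So for some $\delta>0$, we have $\Theta+\Div w\ge2\delta$ on an invariant open neighborhood $W$ of $Z\setminus F$.

Let $\rho\colon Y\to[0,1]$ be smooth, invariant, cocompactly supported, and equal to $1$ near $\supp R$. Since $\kappa<1$, the Weitzenb\"ock formula gives $\kappa\|\nabla(\rho s)\|^2\le\|Ps\|^2+C_1\|s\|^2$ on $\cD$, for a constant $C_1$. Applying \eqref{eq Stokes} to $|s|^2w$, we find that
\[
t\bigl((\Div w)s,s\bigr)=-2t\Real(\nabla_ws,s)\le\kappa\|\nabla(\rho s)\|^2+\kappa t^2\bigl\||v|s\bigr\|^2 .
\]
Together with \eqref{eq Bochner}, this yields
\[
\|P_ts\|^2\ge\int_Yf^2\Bigl\langle\bigl(t(\Theta+\Div w)+(1-\kappa)t^2|v|^2\bigr)s,s\Bigr\rangle-C_1\|s\|^2 .
\]
On $W$, the pointwise inner product is at least $2\delta t|s|^2$. Outside $W\cup U$, the function $|v|$ has a positive lower bound. By admissibility, $\langle(\Theta+\Div w)s,s\rangle\ge-C_2|v|^2|s|^2$ there. So the bound $2\delta t|s|^2$ also holds there for large $t$, and the claim follows.
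\end{proof}

\subsection{Comparing two operators}

The next result is a relative index theorem, in the tradition of Gromov--Lawson \cite{GL} and Bunke \cite{Bu}. Compare also the cobordism invariance in \cite{Br2}.

\begin{proposition}\label{prop compare}
Let $(Y,P,\beta)$ and $(Y',P',\beta')$ be concentrated on $F$ and $F'$. Suppose that an invariant open neighborhood $U$ of $F$ is equivariantly identified with one of $F'$, together with the graded vector bundles over them, so that $F=F'$. Suppose that
\begin{enumerate}
\item[(i)] at points of $F$, the Riemannian metrics, Hermitian metrics and Clifford actions agree;
\item[(ii)] for all $\tau\in[0,1]$, the vector field $(1-\tau)v+\tau v'$ has no zeroes in $U\setminus F$.
\end{enumerate}
Then $\ind P_t=\ind P_t'$ for all large $t$.
\end{proposition}

\begin{proof}
We first arrange that all data agree near $F$. Let $a$ be the positive symmetric automorphism of $TU$ that is an isometry from the first metric to the second. Put
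\[
u_0=2^{-\dim Y}\sum_Ic'(ae_I)c(e_I)^{-1},
\]
where $e_I$ runs over the Clifford monomials in an orthonormal frame. This map is independent of the frame, even and equivariant. It satisfies $c'(ax)u_0=u_0c(x)$, and is the identity on $F$. Near $F$, its polar part $u$ has the same properties, and is an isometry between the two Hermitian metrics.

Let $\rho\colon Y\to[0,1]$ be smooth, invariant and equal to $1$ near $F$, with cocompact support in $U$. If this support is close enough to $F$, then $1+\tau\rho(a-1)$ and $1+\tau\rho(u-1)$ are automorphisms of $TY$ and $S$ for $\tau\in[0,1]$. Transport the metrics and the Clifford action by them, and put $\beta^\tau=\beta+\tau\rho(\beta'-\beta)$. Choose Dirac-type operators $P^\tau$ for these structures, depending smoothly on $\tau$ and equal to $P$ outside a cocompact subset of $U$. By adjusting terms of order zero, we may assume that $P^0=P$, and that $P^1=P'$ near $F$.

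For large $t$, all operators $P^\tau_t$ are Fredholm. Their Hilbert spaces and domains are independent of $\tau$ up to equivalence of norms, by G\aa rding's inequality, and they depend continuously on $\tau$. So their indices agree. By (ii), the triple for $\tau=1$ is still concentrated on $F$.

We may therefore assume that the two triples coincide on $U$. Choose smooth invariant functions with $\chi^2+\widetilde\chi^2=1$, such that $\chi$ has cocompact support in $U$ and equals $1$ near $F$. On the direct sum of the two Hilbert spaces, with the grading of the second one reversed, consider the odd self-adjoint operator
\[
\mathbf P_r=\begin{pmatrix}P_t&r\chi\\r\chi&-P'_t\end{pmatrix},\qquad r\ge0 .
\]
The off-diagonal part is relatively compact, so $\ind\mathbf P_r=\ind P_t-\ind P'_t$. Since $[P_t,\chi]=c(\grad\chi)$,
\[
\|\mathbf P_r(s,s')\|^2\ge\|P_ts\|^2+r^2\|\chi s\|^2+\|P_t's'\|^2+r^2\|\chi s'\|^2-Cr\bigl(\|s\|^2+\|s'\|^2\bigr),
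\]
with $C$ independent of $r$ and $t$. Furthermore, Proposition \ref{prop gap} gives
\[
\begin{split}
\|P_ts\|^2&=\|P_t(\chi s)\|^2+\|P_t(\widetilde\chi s)\|^2-\bigl\||d\chi|s\bigr\|^2-\bigl\||d\widetilde\chi|s\bigr\|^2\\
&\ge\delta t\|\widetilde\chi s\|^2-C'\|s\|^2,
\end{split}
\]
and likewise for $s'$. For $r=\sqrt{\delta t}$, we conclude that $\mathbf P_r^2\ge r^2-Cr-C'$. This is positive for large $t$, and then $\ind\mathbf P_r=0$.
\end{proof}

\section{Dirac operators on local models}\label{sec models}

Fix a $G$-datum and $p\in\N$. Both models below are identified with $M$ near a submanifold by the normal exponential map. The bundles are identified by radial parallel transport. Condition (i) of Proposition \ref{prop compare} then holds by construction.

\subsection{A model near $\mu^{-1}(0)$}\label{sec model 0}

This model is the Thom class construction of Atiyah and Singer \cite{AS}, in the harmonic oscillator form that also underlies \cite{TZ}.

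Let $\cV\cong Z_0\times\kg$ be the bundle of tangent spaces to the orbits in $Z_0$, and let $\cW$ be its orthogonal complement in $TZ_0$. Then
\[
TM|_{Z_0}=\cW\oplus\cV\oplus J\cV,\qquad
S|_{Z_0}=\bigl(\Lambda^{0,*}\cW^*\otimes L^p\bigr)\,\widehat\otimes\,\Lambda\cV_\C .
\]
The operator $D_{M_0}$ acts on the invariant sections of the first factor.

Let $Y_0$ be the total space of $\cV$. Choose a metric connection on the orbifold bundle $\cV/G\to M_0$, and pull it back to $\cV$. Then the orbits in $Y_0$ are horizontal. The connection identifies $TY_0$ with the pullback of $\cW\oplus\cV\oplus J\cV$, the last summand being tangent to the fibres. This makes $Y_0$ a complete Riemannian manifold, and the pullback of $S|_{Z_0}$ a Clifford module. Define
\[
\beta'(X^M_z):=X\qquad(z\in Z_0,\ X\in\kg).
\]
The induced vector field is $v'_y=y$, viewed in the summand $\cV$.

Invariant sections over $Y_0$ are sections over the orbifold $Y_0/G$. On these, let $D_h$ be the horizontal lift of $D_{M_0}$. With $\{u_a\}$ an orthonormal basis of a fibre of $\cV$, and $y=\sum_ay_au_a$, put
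\[
\cB_t:=\sum_ac(Ju_a)\frac{\partial}{\partial y_a}+itc(y).
\]
Both operators are symmetric for the Riemannian measure of $Y_0/G$. The measure defining the inner product on $\cD$ is $\sigma^2$ times this one, for a positive smooth function $\sigma$ on $M_0$. So there is a Dirac-type operator $P'$ on $Y_0$ such that, on invariant sections,
\[
P'_t=\sigma^{-1}(D_h+\cB_t)\sigma .
\]
The operator $\cB_t$ is invariant under the orthogonal group of a fibre. It therefore commutes with horizontal derivatives, and anticommutes with $D_h$. By \eqref{eq sign}, on the summand with $\Lambda^j\cV_\C$,
\[
\cB_t^2=-\sum_a\frac{\partial^2}{\partial y_a^2}+t^2|y|^2+t(2j-\dim G).
\]
So $(Y_0,P',\beta')$ is admissible, and it is concentrated on its zero set $Z_0$. For $t>0$, the kernel of $\cB_t$ on each fibre is spanned by $e^{-t|y|^2/2}$, in degree $0$. Since $D_h$ and $\cB_t$ anticommute, the kernel of their sum is their joint kernel. This is $e^{-t|y|^2/2}\ker D_{M_0}$. Hence
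\begin{equation}\label{eq index model}
\ind P'_t=Q(M_0,p\omega_0).
\end{equation}

Identify $Y_0$ with $M$ near $Z_0$ by $y\mapsto\exp(Jy)$. For $y=X^M_z$ we have $d\mu_X(Jy)=|y|^2$. So $\langle\mu,\beta'\rangle=|y|^2+O(|y|^3)$, uniformly by cocompactness of $Z_0$. Also, $\langle\mu,\beta\rangle>0$ outside $Z_0$. So on a small invariant neighborhood of $Z_0$, convex combinations of $\beta$ and $\beta'$ vanish only on $Z_0$. The action is locally free there, so condition (ii) of Proposition \ref{prop compare} holds.

\begin{proof}[Proof of Theorem \ref{thm action}]
If $d_p>0$ on $Z\setminus Z_0$, then $(M,D,\beta)$ is concentrated on $Z_0$ by Proposition \ref{prop pointwise}. Proposition \ref{prop compare} and \eqref{eq index model} give \eqref{eq QR}. (If $Z_0$ is empty, apply Proposition \ref{prop gap} with $U=\emptyset$.) The remaining claims follow from Lemma \ref{lem weights}.
\end{proof}

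\subsection{A model near an isolated orbit}

\begin{proposition}\label{prop orbit}
Suppose that $Z\setminus Z_0$ is a single orbit $G\cdot m$, that $K=G_m$ is a circle, and that $d_p(m,\beta(m))=0$. Suppose also that $A_m$ induces an isomorphism $T^0/O^0\to O^0$. Then
\[
Q(M,p\omega)^G=Q(M_0,p\omega_0)\pm1 .
\]
\end{proposition}

\begin{proof}
Let $b=\beta(m)$. In the notation of the proof of Proposition \ref{prop pointwise}, the map $C_0\colon N^0\to O^0$ is invertible. Extend $B_N$, $B_O$ and $C_0$ by zero to $T$, and put $A'=B_N+C_0$. This map is injective on $N$.

Let $Y_1=G\times_KN$, and let $\kq\subset\kg$ be a $K$-invariant complement to $\R b$. Identify $T$ with the tangent space to $Y_1$ at $[e,x]$ by
\[
y+X^M_m\mapsto y+X^{Y_1}_{[e,x]}\qquad(y\in N,\ X\in\kq).
\]
This defines a complete invariant metric on $Y_1$, of the product type used in \cite{HS2,HS3}, and a Clifford module $G\times_K(N\times S_m)$. Its invariant sections are the $K$-equivariant functions $N\to S_m$, with a constant multiple of the usual $L^2$-norm. There is a Dirac-type operator $P'$ that acts on them as $\sum_jc(n_j)\partial_j$, where $\{n_j\}$ is an orthonormal basis of $N$. (Along the orbits, it differentiates by the Lie derivatives $\cL_X$ with $X\in\kq$.)

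Put $\beta'[e,x]=b+X(x)$, where $X(x)\in\kq^0$ satisfies $X(x)^M_m=C_0x$. Then $v'_{[e,x]}=A'x$. For $\tau\in[0,1]$, the linearization of $(1-\tau)v+\tau v'$ at $m$ is $B_N+C_0+(1-\tau)(C-C_0)$. This is injective on $N$. So condition (ii) of Proposition \ref{prop compare} holds near $G\cdot m$. We apply that proposition with $F=Z$ and $Y'=Y_0\sqcup Y_1$. By \eqref{eq index model}, it remains to show that the triple on $Y_1$ is admissible and has index $\pm1$.

Equivariant functions satisfy $\partial_{Bx}s=b_Ss$. On these functions, \eqref{eq bS} and $\tr A'=0$ give
\begin{equation}\label{eq oscillator}
(P'_t)^2=-\sum_j\partial_j^2+t^2|A'x|^2+t\Bigl(\gamma(E')+4\pi p\HH(m)+\sum_k\lambda_k\Bigr),
\end{equation}
where $E'=\frac12\bigl(B_N-B_O+(C_0-C_0^*)\bigr)$. Admissibility follows.

The three terms of $E'$ act invertibly on three mutually orthogonal subspaces, whose sum is $T$. Since $S_m$ is an irreducible Clifford module, \eqref{eq gamma} shows that the lowest eigenvalue
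\[
-\|E'\|_1=-\tfrac12\bigl(\|B_N\|_1+\|B_O\|_1\bigr)-\|C_0\|_1
\]
of $\gamma(E')$ is simple. An eigenvector $s_0$ is even or odd, and satisfies
\[
\gamma(B_N)s_0=-\|B_N\|_1s_0,\qquad\gamma(B_O)s_0=\|B_O\|_1s_0 .
\]
By \eqref{eq bS} and \eqref{eq dp 2}, $-2ib_Ss_0=2d_p(m,b)s_0=0$. So $s_0$ is $K$-invariant.

The scalar oscillator in \eqref{eq oscillator} has the simple lowest eigenvalue $t\|A'\|_1=t(\|B_N\|_1+\|C_0\|_1)$. Its eigenfunction $\varphi$ is a $K$-invariant Gaussian. By \eqref{eq dp 2}, the lowest eigenvalue of the right hand side of \eqref{eq oscillator} is therefore $2td_p(m,b)=0$. Its eigenspace is spanned by the equivariant function $\varphi s_0$. So $\ind P'_t=\pm1$.
\end{proof}

\section{The exact range of powers}\label{sec sharp}

\subsection{Powers above $\nu(G)$}

\begin{proof}[Proof of Theorem \ref{thm group}(a)]
Let $m\in Z\setminus Z_0$ and $\xi=\mu(m)$. Let $\bT\subset G_m$ be the closure of $\exp(\R\beta(m))$. This torus fixes $\xi$. By Theorem \ref{thm action}, it is enough to show that $2\pi p\HH(m)>\nu(\xi,\beta(m))$.

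If $\dim\bT=1$, then $\beta(m)=cb$, with $c>0$ and $b$ a circle generator. By \eqref{eq Kostant}, the positive number $2\pi\langle\xi,b\rangle$ is the weight of $\bT$ on $L_m$, so it is at least $1$. Hence
\[
2\pi p\HH(m)\ge cp>c\,\nu(\xi,b)=\nu(\xi,\beta(m)).
\]

If $\dim\bT>1$, we claim that $\nu(\xi,\beta(m))=0$. Otherwise, the $\bT$-invariant form $q_{\xi,\beta(m)}$ is positive at a vector $X$ in some isotypical component of $\kg$, with weights $\pm\alpha$ and $\alpha(\beta(m))\neq0$. Choose circle generators $b_j$ in the Lie algebra of $\bT$ whose directions converge to that of $\beta(m)$. That direction is irrational, so $|b_j|\to\infty$, and $|\alpha(b_j)|\to\infty$. For large $j$, both $\langle\xi,b_j\rangle$ and $q_{\xi,b_j}(X)$ are positive. Then $\nu(G)\ge\nu(\xi,b_j)\ge\frac12|\alpha(b_j)|$, which contradicts $\nu(G)<p$.
\end{proof}

\subsection{Powers up to $\nu(G)$}

We use the Marle--Guillemin--Sternberg model for proper Hamiltonian actions; see \cite{BL}, or Chapter 7 of \cite{OR}. We also need the following case of the corresponding normal form theorem. Suppose that two proper Hamiltonian $G$-manifolds of equal dimension contain points with trivial stabilizers and equal momenta. Then these points have invariant neighborhoods that are isomorphic as Hamiltonian $G$-manifolds.

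\begin{proof}[Proof of Theorem \ref{thm group}(b)]
Choose a circle generator $b$, and $\xi$ fixed by $K=\exp(\R b)$, such that $\nu:=\nu(\xi,b)\ge p$ and $\langle\xi,b\rangle>0$. Rescale $\xi$ so that $2\pi\langle\xi,b\rangle=1$.

\emph{Step 1: an orbit with $d_p=0$.}
Choose a $K$-invariant decomposition $\kg=\kk\oplus\km\oplus\ku$ with $\kg_\xi=\kk\oplus\km$. The form $\langle\xi,[-,-]\rangle$ is symplectic on $\ku$, so $\dim\ku^0=2j$ is even. Let
\[
V=\C^j\oplus\C^{\nu-p}\oplus\C^k,
\]
with its standard symplectic form $\omega_V$, and let $b$ act on the summands as $0$, $i$ and $-i$. The integer $k\ge1$ is fixed below. Put $\theta_V=-\frac12\omega_V(z,dz)$, and let $\mu_V\colon V\to\kk^*$ be the quadratic momentum map. On $G\times\km^*\times V$, consider
\[
\theta=\langle\xi+\eta+\mu_V(z),g^{-1}dg\rangle+\theta_V .
\]
This form is invariant under left multiplication by $G$, and under the action $a\cdot(g,\eta,z)=(ga^{-1},a\eta,az)$ of $K$. On the generator of the latter action it has the constant value $-\langle\xi,b\rangle$. So $-d\theta$ descends to a closed invariant form $\omega$ on $G\times_K(\km^*\times V)$. The connection $d+2\pi i\theta$ descends to the line bundle $L$ associated to the character of $K$ of weight $1$. It satisfies \eqref{eq Kostant}, with
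\[
\mu[g,\eta,z]=\Ad^*(g)\bigl(\xi+\eta+\mu_V(z)\bigr).
\]
At $m=[e,0,0]$, the tangent space is the $\omega$-orthogonal sum of the symplectic spaces $\ku$, $\km\oplus\km^*$ and $V$, and $O=\ku\oplus\km$. So $\omega$ is symplectic on $M_1=G\times_K\Omega$, for a small invariant ball $\Omega\subset\km^*\times V$. Fix $k$ so that $\dim M_1=2\dim G+2l$, with $l\ge1$.

Let $\lambda>0$. The subspace $\kg_\xi$ lies in the radical of $q_{\xi,b}$, and $h=q_{\xi,b}$ is nondegenerate on $\ku^\lambda$. So $n_-(h|_{\ku^\lambda})=\dim\ku^\lambda-n_+(q_{\xi,b}|_{\kg^\lambda})$. On $(\km\oplus\km^*)^\lambda$, the form $h$ is nondegenerate and vanishes on the half-dimensional subspace $\km^\lambda$. So it has $\dim\km^\lambda$ negative squares there. On $V$ it has $2(\nu-p)$ negative squares, all with $\lambda=1$. By \eqref{eq dp 3},
\[
2d_p(m,b)=2p-2\nu+2(\nu-p)=0 .
\]

\emph{Step 2: a family of inner products on $M_1$.}
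The spaces $(\km^*\oplus V)^0$ and $(\km\oplus\ku)^0$ have equal dimensions. Let $\ell$ be the equivariant projection of $\km^*\oplus V$ onto the first, followed by an isomorphism onto the second. Put
\[
\beta[g,x]=\Ad(g)(b+\ell(x)).
\]
On $\km^*\oplus V$, the linearization of the induced vector field is $x\mapsto Bx+\ell(x)^M_m$. It is injective, and induces an isomorphism $T^0/O^0\to O^0$. After shrinking $\Omega$, the vector field vanishes only on $G\cdot m$, and $\langle\mu,\beta\rangle>0$ on $M_1$.

Now $M_1\times\kg^*$ is the direct sum of the subbundles $\R\mu$ and $\Ann(\beta)$. Declare them to be orthogonal, put $|\mu|^2=\langle\mu,\beta\rangle$, and choose any invariant metric on $\Ann(\beta)$. For this family, the map dual to $\mu$ is $\beta$.

\emph{Step 3: attaching a zero level set.}
Let $M_2=T^*G\times\C P^l$, with $G$ acting on the first factor. It has the equivariant prequantum line bundle given by the tautological one-form and $\mathcal O(1)$. The action is free, the momentum map is surjective, and the reduced space is $\C P^l$.

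Since $k\ge1$, some point of $M_1$ has trivial stabilizer. By the normal form theorem, an invariant neighborhood of it is isomorphic to an invariant open subset of $M_2$. We may assume that its orbit space $W$ is a ball. By \eqref{eq Kostant}, the quotient of the two line bundles descends to a flat bundle on $W$. So the isomorphism lifts to the equivariant Hermitian line bundles with their connections.

Let $\Delta\subset W$ be a closed round disc of codimension one. Delete the preimage of $\partial\Delta$ from $M_1$ and $M_2$, and cut both along the preimage of the interior of $\Delta$. Join each side of the cut in $M_1$ to the opposite side of the cut in $M_2$. Over $W\setminus\partial\Delta$, this replaces the trivial double cover by the connected one.

The resulting $G$-manifold $M$ inherits $\omega$, $\mu$ and $L$. Its orbit space is Hausdorff and connected. The action is proper, because $M/G$ is Hausdorff and $M$ is covered by invariant open sets on which the action is proper. Since $\mu$ has no zeroes on $M_1$, the set $Z_0$ and a neighborhood of it are those of $M_2$.

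By a partition of unity, choose a family of inner products on $M$ that agrees with the one from Step 2 near all points with nontrivial stabilizers. Then $Z=Z_0\sqcup G\cdot m$. Choose $J$ as in Lemma \ref{lem complete}, and rescale the family as in Lemma \ref{lem rescale}. This only multiplies $\beta(m)$ and $A_m$ by a positive number. We obtain a $G$-datum to which Proposition \ref{prop orbit} applies.
\end{proof}

\begin{remark}
In this construction, $p_*=\nu(\xi,b)$. By Example \ref{ex U2}, for each $p\in\N$ there is thus a datum with $p_*=p$ for which \eqref{eq QR} fails. So the strict inequality in Theorem \ref{thm action} cannot be weakened.
\end{remark}

\begin{remark}
For $\SL$ and $\PSL$, the counterexamples do not depend on the family. In these cases $\km=0$ and $j=0$, so $M_s=G\cdot m$ and $T^0=0$. For any family, $\beta(m)$ is fixed by $K$, and hence is a positive multiple of $b$. So Proposition \ref{prop orbit} applies for all complete $J$ and all admissible families. This also shows that the condition on $\kg/\kr$ in Theorem \ref{thm cocompact}(a) cannot be omitted, even if $M_0$ is nonempty.
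\end{remark}

\section{Consequences of cocompactness}\label{sec cocompact}

\subsection{Degenerating the family of inner products}

\begin{proof}[Proof of Theorem \ref{thm cocompact}(a)]
The cocompact set $F=M_s\cup Z_0$ contains the zero set of $v$ for every family, and families form a convex set. By Proposition \ref{prop compare} with $U=M$, the number $Q(M,p\omega)^G$ is the same for all admissible families. Rescaling does not affect the sign of $d_p$. So by Theorem \ref{thm action} and Lemma \ref{lem rescale}, it is enough to find one family for which $d_1>0$ on $Z\setminus Z_0$.

Let $\ka=[\kg,\kr]$. This $\Ad(G)$-invariant ideal acts as zero in every simple finite-dimensional $\kg$-module (\cite{Bo}, Chapter I, \S5.3). So adding an element of $\ka$ to $X\in\kg$ does not change the eigenvalues of $\ad X$. The quotient $\bar\kg=\kg/\ka$ is reductive, and of compact type by assumption. Hence $G^\circ$ acts on $\bar\kg^*=\Ann(\ka)$ through a compact group, which is normalized by $G$. By averaging over this group, we obtain a $G$-invariant metric on $M\times\bar\kg^*$ which is $\Ad^*(G^\circ)$-invariant on each fibre.

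Choose an equivariant family of projections $\pi_m\colon\kg^*\to\bar\kg^*$, and an invariant metric on $M\times\ka^*$. For $r>0$, consider the family of inner products with
\[
|\eta|_{m,r}^2=|\pi_m\eta|_m^2+r\bigl|\eta|_\ka\bigr|_m^2 .
\]
The map dual to $\mu$ is $\beta_r=\beta'+r\beta''$, where $\beta'$ and $\beta''$ do not depend on $r$, and $\beta''$ takes values in $\ka$. We show that this family has the required property for large $r$.

If not, there are $r_j\to\infty$ and $m_j\in M_s$ such that $b_j:=\beta_{r_j}(m_j)\in\kg_{m_j}$ and $d_1(m_j,b_j)\le0$. After translating and passing to a subsequence, the points $m_j$ converge to a point $m$, and lie in a geodesic slice through $m$. Then $\exp(\R b_j)$ fixes the segment from $m$ to $m_j$. Along this segment, $\mu_{b_j}$ and the numbers $n_-(h|_{T^\lambda})$ are constant. Put $\xi=\mu(m)$ and
\[
\HH_j:=\langle\mu(m_j),b_j\rangle=\langle\xi,b_j\rangle>0 .
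\]
In particular, $\xi\ne0$. By \eqref{eq dp 3},
\begin{equation}\label{eq limit}
2d_1(m_j,b_j)\ge4\pi\HH_j+\sum_{\lambda>0}\lambda\bigl(n_-(h|_{T^\lambda})-\dim\kg^\lambda\bigr),
\end{equation}
where from now on $T$, $O$, $h$ and the superscripts $\lambda$ refer to the point $m$ and the element $b_j$.

The eigenvalues of $\ad b_j$ are those of $\ad\beta'(m_j)$, so they are bounded. If $\xi|_\ka\neq0$, then $\HH_j\to\infty$, and \eqref{eq limit} gives a contradiction.

So $\xi\in\bar\kg^*$, and $\HH_j=\langle\xi,\beta'(m_j)\rangle\to|\xi|_m^2>0$. Identify $\bar\kg^*$ with $\bar\kg$ by the inner product at $m$. The images $\bar b_j\in\bar\kg$ converge to $\xi$, so the operator norm $\varepsilon_j$ of $\ad(\bar b_j-\xi)$ tends to $0$. For $X\in\kg^\lambda$, one has $|[\bar X,\bar b_j]|=\lambda|\bar X|$, and therefore
\[
q_{\xi,b_j}(X)=-\bigl([\bar X,\xi],[\bar X,\bar b_j]\bigr)\le-\lambda(\lambda-\varepsilon_j)|\bar X|^2 .
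\]
Let $\lambda>\varepsilon_j$. Then $n_+(q_{\xi,b_j}|_{\kg^\lambda})=0$. If $X\in\kg^\lambda\cap\kg_m$, then $q_{\xi,b_j}(X)=h(0)=0$, so $X\in\ka$. Then $\ad X$ is both nilpotent and semisimple. So $X$ is central, and $X=0$ because $\lambda>0$. It follows that $\dim O^\lambda=\dim\kg^\lambda$.

By \eqref{eq inertia}, the terms with $\lambda>\varepsilon_j$ in \eqref{eq limit} are thus nonnegative. Hence $2d_1(m_j,b_j)\ge4\pi\HH_j-\varepsilon_j\dim G$. This is positive for large $j$, which is again a contradiction.
\end{proof}

\subsection{Compactness of the identity component}

\begin{proof}[Proof of Theorem \ref{thm cocompact}(b)]
By part (a), we only need to show that $G^\circ$ is compact.

\emph{Step 1: $\ks=\kg/\kr$ is of compact type.}
Identify $\Ann(\kr)\subset\kg^*$ with $\ks$ by the Killing form of $\ks$. For $\xi\in\ks$, let $\varrho(\xi)$ be the largest real part of an eigenvalue of $\ad\xi$. This function is continuous and invariant under all automorphisms of $\ks$. So $\varrho\circ\mu$ attains a maximum on the cocompact set $\mu^{-1}(\Ann(\kr))$, say at $m$. Put $\xi=\mu(m)$.

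Suppose $\ks$ is not of compact type. Then $\varrho$ takes positive values arbitrarily close to $0$. Since $\mu(M)$ contains a neighborhood of $0$, we have $\varrho(\xi)>0$.

Let $\xi_h$ be the hyperbolic part in the real Jordan decomposition of $\xi$. It is fixed by $G_m$. For $X\in\kg_m$, the actions of $X$ and $\xi_h$ on $\ks$ commute, and have imaginary and real eigenvalues, respectively. So the trace of their product, being real, is zero. Hence $\xi_h\in\Ann(\kg_m)^{G_m}$.

The component through $m$ of the fixed point set of $G_m$ is mapped by $\mu$ into $\xi+\Ann(\kg_m)^{G_m}$. This map is a submersion at $m$, because $T_m\mu$ has image $\Ann(\kg_m)$ and $G_m$ is compact. So $\xi+\varepsilon\xi_h\in\mu(M)$ for small $\varepsilon>0$. But $\varrho(\xi+\varepsilon\xi_h)=(1+\varepsilon)\varrho(\xi)$, which contradicts maximality.

\emph{Step 2: the nilradical is compact.}
Let $\cN$ be the nilradical of $G^\circ$, with Lie algebra $\kn$. It is closed and normal in $G$. As a connected nilpotent Lie group, it has a largest compact subgroup $\bT$, which is a torus. This torus is normal in $G$, and contains all stabilizers of $\cN$ in $M$.

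Among the points where $\mu|_\kt=0$, let $Y$ be the set of those where $\dim\kt_m$ is maximal. This set is nonempty, closed and $G$-invariant. Near $m\in Y$, it is the zero set of $\mu|_\kt$ in the symplectic submanifold fixed by $\kt_m$. On that submanifold, $\mu|_\kt$ is a submersion into $(\kt/\kt_m)^*$ near $m$. So $Y/\bT$ is a disjoint union of symplectic orbifolds. Let $(\bar Y,\bar\omega)$ be the union of those of one dimension $2n$ that occurs.

The unimodular group $G/\bT$ acts properly and cocompactly on $\bar Y$. Its normal subgroup $\cN/\bT$ acts locally freely, with a $G$-equivariant momentum map $\bar\mu$ induced by $\mu|_\kn$. Orthogonal projection for an invariant metric gives an equivariant $\kn/\kt$-valued one-form $\theta$, with $\theta(X^{\bar Y})=X$ for all $X\in\kn/\kt$. The one-form $\alpha=\langle\bar\mu,\theta\rangle$ is invariant. By Cartan's formula, the vector fields $X^{\bar Y}$ lie in the kernel of $\bar\omega+d\alpha$.

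Suppose $\kn\neq\kt$. Then $(\bar\omega+d\alpha)^n=0$, so $\bar\omega^n$ is the exterior derivative of an invariant form. The proof of \eqref{eq Stokes} applies on orbifolds, and gives $\int_{\bar Y}f^2\bar\omega^n=0$. This is impossible, so $\cN=\bT$.

\emph{Step 3.}
A normal torus in a connected group is central. So $[\kg,\kr]\subset\kn$ is central, and $\kr$ is nilpotent. Hence $\kr=\kt$. By Step 1, the connected group $G^\circ/\bT$ has a semisimple Lie algebra of compact type. It is compact by Weyl's theorem, and so is $G^\circ$.
\end{proof}

\appendix

\section{Admissible families and complete metrics}\label{app}

The rescaling in the first lemma goes back to Braverman \cite{Br1}. The statement is essentially Proposition 6.6 in \cite{HM}.

\begin{lemma}\label{lem rescale}
If $Z$ is cocompact, then the family of inner products becomes admissible after multiplication by a suitable positive, smooth, invariant function $\psi$.
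\end{lemma}

\begin{proof}
The endomorphism $\Theta$ depends on $p$ only through the nonnegative term $4\pi p\HH$, so we may take $p=1$. Rescaling replaces $v$ by $\psi v$. By \eqref{eq Theta}, it replaces $\Theta$ by an endomorphism of norm at most $\psi|\Theta|+|d\psi||v|$.

By Lemma C.3 in \cite{HM}, there are positive, smooth, invariant functions $u$ such that $u$ and $|du|$ lie below any given positive, continuous, invariant functions. Choose $u$ so that, outside a cocompact neighborhood of $Z$,
\[
u\le|v|,\qquad u\le\frac{|v|^2}{1+|\Theta|},\qquad|du|\le|v| .
\]
For $\psi=1/u$, we then have $|\psi v|\ge1$ and $\psi|\Theta|+|d\psi||v|\le2|\psi v|^2$ there. On the cocompact neighborhood, all terms are bounded.
\end{proof}

\begin{lemma}\label{lem complete}
Every symplectic manifold with a proper symplectic $G$-action has an invariant compatible almost complex structure whose metric is complete.
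\end{lemma}

\begin{proof}
By properness there is an invariant compatible structure $J_0$, with metric $g_0$. Let $\rho$ be a smooth invariant function that is proper on $M/G$, and let $x$ be its Hamiltonian vector field. Put
\[
g=g_0-\frac{g_0(x,-)^2}{1+g_0(x,x)}+g_0(J_0x,-)^2 .
\]
Where $x\neq0$, this divides $g_0$ by $1+g_0(x,x)$ on $\R x$, and multiplies it by the same factor on $\R J_0x$. It leaves $g_0$ unchanged on the orthogonal complement. So $g$ is a smooth invariant metric compatible with $\omega$. Since $|d\rho|_g=|x|_g\le1$, it is complete.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AS} M.~F. Atiyah and I.~M. Singer, The index of elliptic operators I, \emph{Ann. of Math.} 87 (1968).

\bibitem{BL} L.~Bates and E.~Lerman, Proper group actions and symplectic stratified spaces, \emph{Pacific J. Math.} 181 (1997).

\bibitem{Bo} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3}, Springer, 1989.

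\bibitem{Br1} M.~Braverman, Index theorem for equivariant Dirac operators on noncompact manifolds, \emph{$K$-Theory} 27 (2002).

\bibitem{Br2} M.~Braverman, The index theory on non-compact manifolds with proper group action, \emph{J. Geom. Phys.} 98 (2015).

\bibitem{Bu} U.~Bunke, A $K$-theoretic relative index theorem and Callias-type Dirac operators, \emph{Math. Ann.} 303 (1995).

\bibitem{GL} M.~Gromov and H.~B. Lawson, Positive scalar curvature and the Dirac operator on complete Riemannian manifolds, \emph{Publ. Math. IH\'ES} 58 (1983).

\bibitem{GS} V.~Guillemin and S.~Sternberg, Geometric quantization and multiplicities of group representations, \emph{Invent. Math.} 67 (1982).

\bibitem{HL} P.~Hochs and N.~P. Landsman, The Guillemin--Sternberg conjecture for noncompact groups and spaces, \emph{J. $K$-Theory} 1 (2008); arXiv:math-ph/0512022.

\bibitem{HM} P.~Hochs and V.~Mathai, Geometric quantization and families of inner products, \emph{Adv. Math.} 282 (2015); arXiv:1309.6760.

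\bibitem{HM2} P.~Hochs and V.~Mathai, Quantising proper actions on $\mathrm{Spin}^c$-manifolds, \emph{Asian J. Math.} 21 (2017); arXiv:1408.0085.

\bibitem{HS1} P.~Hochs and Y.~Song, Equivariant indices of $\mathrm{Spin}^c$-Dirac operators for proper moment maps, \emph{Duke Math. J.} 166 (2017); arXiv:1503.00801.

\bibitem{HS2} P.~Hochs and Y.~Song, An equivariant index for proper actions II: properties and applications, arXiv:1602.02836.

\bibitem{HS3} P.~Hochs and Y.~Song, An equivariant index for proper actions III: the invariant and discrete series indices, arXiv:1412.5348.

\bibitem{La} N.~P. Landsman, Functorial quantization and the Guillemin--Sternberg conjecture, arXiv:math-ph/0307059.

\bibitem{MaZ} X.~Ma and W.~Zhang, Geometric quantization for proper moment maps: the Vergne conjecture, \emph{Acta Math.} 212 (2014).

\bibitem{MZ} V.~Mathai and W.~Zhang, Geometric quantization for proper actions, with an appendix by U.~Bunke, \emph{Adv. Math.} 225 (2010); arXiv:0806.3138.

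\bibitem{Me} E.~Meinrenken, Symplectic surgery and the $\mathrm{Spin}^c$-Dirac operator, \emph{Adv. Math.} 134 (1998).

\bibitem{OR} J.-P. Ortega and T.~S. Ratiu, \emph{Momentum maps and Hamiltonian reduction}, Progr. Math. 222, Birkh\"auser, 2004.

\bibitem{Pa} P.-\'E. Paradan, Formal geometric quantization II, \emph{Pacific J. Math.} 253 (2011).

\bibitem{PV} P.-\'E. Paradan and M.~Vergne, Equivariant Dirac operators and differentiable geometric invariant theory, \emph{Acta Math.} 218 (2017); arXiv:1411.7772.

\bibitem{TZ} Y.~Tian and W.~Zhang, An analytic proof of the geometric quantization conjecture of Guillemin--Sternberg, \emph{Invent. Math.} 132 (1998).

\bibitem{Wa} X.~Wang, Elliptic boundary value problem on non-compact $G$-manifolds, arXiv:1602.00565.

\end{thebibliography}

\end{document}
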